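\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\Xns}{X^{\mathrm{ns}}}
\newcommand{\Rays}{\operatorname{Rays}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dfn}[1]{\textbf{#1}}

\title[Amenable subrelations via superlevel sets]{Amenable subrelations of treeable equivalence relations via superlevel sets}
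\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tserunyan and Tucker-Drob proved that, inside a treeable measure-class-preserving equivalence relation, a nowhere smooth amenable subrelation has only one maximal amenable extension, up to null sets.
We give a short self-contained proof of this theorem, and of their identification of the selected ends with the nonvanishing ends.
The superlevel sets of the Radon--Nikodym cocycle are the classes of an equivalence relation that preserves a finite measure, and both results follow from unweighted mass transport on these sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the amenable subrelations of a measure-class-preserving (mcp) countable Borel equivalence relation $E$ with a treeing $T$.
If $F\subseteq E$ is amenable and nowhere smooth, then by a theorem of Adams \cite{Ada88} each $F$-class measurably selects one or two ends of $T$, and there is a largest such selection.
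Tserunyan and Tucker-Drob \cite{TTD26} discovered that this selection can be read off from the Radon--Nikodym cocycle.
An end is \emph{nonvanishing along} an $F$-class if it is a limit of points of the class whose Radon--Nikodym weights stay bounded away from zero; the notion originates in \cite{TTD25,CTT22}.

\begin{theorem}[Theorem~\ref{topography}]\label{intro:topography}
Let $F$ be a nowhere smooth amenable subrelation of a treed mcp equivalence relation.
Along almost every $F$-class there are one or two nonvanishing ends, and these ends form the largest $F$-invariant Borel end selection.
\end{theorem}

Enlarging $F$ can only add nonvanishing ends, and can only remove selected ones.
So the ends do not change in an amenable extension of $F$, which leads to the main theorem of \cite{TTD26}.

\begin{theorem}[Theorem~\ref{uniqueness}]\label{intro:uniqueness}
Let $E$ be a treeable mcp countable Borel equivalence relation and let $F\subseteq E$ be amenable and nowhere smooth.
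Up to null sets, exactly one maximal amenable subrelation of $E$ contains $F$.
\end{theorem}

The proof in \cite{TTD26} first constructs finite-to-one retractions along $T$, in order to give $F$ a treeing of its own without losing any ends.
It then treats the cases of one and two selected ends separately, using the generalized Adams dichotomy and the analysis of acyclic Borel functions from \cite{TTD25}.

We replace all of this with one construction and one count.
For a point $x$ and a threshold $t\in(0,1)$, keep only the points of $[x]_F$ whose weight relative to $x$ exceeds $t$.
An end is nonvanishing exactly when one of these \emph{superlevel sets} accumulates at it.
When $t$ is uniformly random, the superlevel sets obey the ordinary mass transport principle, with no weights.
Sending mass one step toward a selected end then shows that they accumulate at no more than one other end (Lemma~\ref{no_forks}).

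Neither ergodicity nor local finiteness is assumed, and no result of \cite{TTD25,TTD26} is used.
Adams's theorem is not assumed either: the bound of two ends and the existence of a largest selection come out of the same argument.

The ingredients have well-known precedents.
The space of superlevel sets is a finite-measure piece of the Maharam extension \cite{Mah64}, and Lemma~\ref{infinite} is a form of Maharam's recurrence theorem.
Bowen and Nevo \cite{BN13} use such pieces to obtain probability-measure-preserving (pmp) relations from amenable actions, and Houdayer and Vaes \cite{HV12} use the Maharam extension to prove indecomposability of mcp relations.
In percolation theory, restricting the range of the weights serves a similar purpose \cite{Tim06,TT25}.
Our count is a variant of the classical count of trifurcations \cite{BK89,BLPS99}, and its conclusion is a relative of Adams's bound on the ends of amenable pmp treeings \cite{Ada90}.
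The analogue of Theorem~\ref{intro:uniqueness} for hyperbolic pmp relations is due to Bowen \cite[Theorem~1.3]{Bow18}.
From \cite{TTD26} we borrow the device of recording an end as an extra coordinate, and the short passage from Theorem~\ref{intro:topography} to Theorem~\ref{intro:uniqueness}.

\section{Preliminaries}

General references are \cite{JKL02,KM04}.

\begin{convention}
Throughout, $E$ is an mcp countable Borel equivalence relation on a standard probability space $(X,\mu)$, and $T$ is a \dfn{treeing} of $E$: an acyclic Borel graph whose components are the $E$-classes.
A \dfn{subrelation of $E$ on $X_0$} is a Borel equivalence relation $F\subseteq E$ on a Borel set $X_0\subseteq X$.
When no set is named, $X_0=X$.
\end{convention}

\subsection{Measure-class-preserving equivalence relations}

That $E$ is \dfn{mcp} means that every null set lies in an $E$-invariant Borel null set; we discard such sets freely.
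By the Feldman--Moore theorem \cite{FM77}, the $E$-classes are the orbits of a countable group $\Gamma=\{\gamma_n:n\in\N\}$ of Borel automorphisms of $X$.
Quantifying over a class thus amounts to quantifying over $\Gamma$, which is why the sets and maps defined below are Borel.
For a nonempty subset $C$ of an $E$-class and a point $v$ of that $E$-class, let $r_C(v)$ be the first term of the sequence $(\gamma_nv)_{n\in\N}$ that lies in $C$.

The \dfn{Radon--Nikodym cocycle} is a positive Borel function $(x,y)\mapsto\rho^x(y)$ on $E$ such that $\rho^x(z)=\rho^x(y)\rho^y(z)$ and
\begin{equation}\label{eq:RN}
\int h(\gamma x)\,\rho^x(\gamma x)\,d\mu(x)=\int h\,d\mu
\end{equation}
for all $\gamma\in\Gamma$ and all Borel $h\geq0$.

A subrelation $F$ is \dfn{smooth} if some $F$-invariant Borel map picks a point from each $F$-class, and \dfn{nowhere smooth} if it is smooth on no $F$-invariant Borel set of positive measure.
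Removing from the domain of $F$ an invariant Borel set of the largest possible measure on which $F$ is smooth leaves a set $\Xns_F$ on which $F$ is nowhere smooth.
Smoothness passes to subrelations, so $F_0\subseteq F_1$ implies $\Xns_{F_0}\subseteq\Xns_{F_1}$ up to a null set.

\begin{obs}\label{no_finite_sets}
If $F$ is a nowhere smooth subrelation of $E$ on $X_0$, and $x\mapsto S(x)\subseteq[x]_E$ is Borel and $F$-invariant, then $S(x)$ is empty or infinite for a.e.\ $x\in X_0$.
\end{obs}

\begin{proof}
Fix a Borel linear order on $X$.
On the set where $S(x)$ is finite and nonempty, $x\mapsto r_{[x]_F}(\min S(x))$ picks a point from each $F$-class.
\end{proof}

\subsection{Ends and nonvanishing ends}

An \dfn{end} is a tail-equivalence class of rays in $T$, and $\partial_T[x]_E$ is the set of ends of the tree on $[x]_E$.
We write $[x,\xi)$ for the ray from $x$ to $\xi$, and $(x,\xi)$ for this ray without $x$.
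Recording the first vertex and the end of a ray identifies the standard Borel space $\Rays(T)\subseteq X^\N$ with the set of pairs consisting of a point $x$ and an end in $\partial_T[x]_E$.

Deleting an edge splits its tree into two \dfn{half-spaces}.
A half-space \dfn{contains} an end if it contains a ray to that end.
A set $C$ of vertices \dfn{accumulates} at $\xi$ if it meets every half-space containing $\xi$; it then meets each of them in an infinite set.

For a subrelation $F$, an end $\xi\in\partial_T[x]_E$ is \dfn{nonvanishing along $[x]_F$} if
\[
\inf_{H}\ \sup\{\rho^x(y):y\in H\cap[x]_F\}>0,
\]
where $H$ ranges over the half-spaces containing $\xi$, and $\sup\emptyset=0$.
Let $\NC_F(x)$ be the set of these ends.
The assignment $\NC_F$ is $F$-invariant, its graph is a Borel subset of $\Rays(T)$, and it increases with $F$.

\subsection{Amenability and end selection}

A subrelation $F$ on $X_0$ is \dfn{amenable} if, after discarding a null set, there are Borel assignments $x\mapsto m^k_x$, $k\in\N$, of probability vectors on $[x]_F$ with
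\begin{equation}\label{eq:Reiter}
\lim_{k\to\infty}\|m^k_x-m^k_y\|_1=0\qquad\text{for all }(x,y)\in F.
\end{equation}
This is one of the usual equivalent definitions \cite{CFW81}.
It suffices to find such vectors on $[x]_E$, since they can be pushed forward by $r_{[x]_F}$.
In particular, amenability passes to subrelations.

An \dfn{end selection} on $X_0$ assigns to each $x\in X_0$ a finite nonempty set $\EC(x)\subseteq\partial_T[x]_E$, and is required to have Borel graph in $\Rays(T)$.
An \dfn{end measure} on $X_0$ assigns to each $x\in X_0$ a probability measure $\nu_x$ on $\partial_T[x]_E$, which is required to be Borel in $x$ when viewed as a measure on the rays starting at $x$.
Either is \dfn{$F$-invariant} if it is constant on $F$-classes.
The uniform measures on the sets of an end selection form an end measure, by the Luzin--Novikov theorem.

The following facts are standard; part (a) is an instance of Zimmer's fixed point property \cite{Zim78}, and part (b) is the easy direction of Adams's theorem \cite{Ada88}.
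We include proofs since $T$ need not be locally finite.

\begin{lemma}\label{standard}
Let $F$ be a subrelation of $E$ on $X_0$.
\begin{enumerate}
\item[(a)] If $F$ is amenable and nowhere smooth then, after discarding a null set, there is an $F$-invariant end measure on $X_0$.
\item[(b)] If there is an $F$-invariant end selection $\EC$ on $X_0$, then $F$ is amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $K_x=[x]_E\cup\partial_T[x]_E$.
Directing all edges toward a given point identifies $K_x$ with the set of orientations of the tree in which all out-degrees are at most one.
This set is compact and metrizable in the product topology.
Let $U_n(x)$ consist of the points of $K_x$ whose geodesic from $x$ contains $\gamma_nx$.
The sets $U_n(x)$ are clopen, they separate points, and any two are nested or disjoint.
Hence a probability measure on $K_x$ is determined by its values on them.

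Take $m^k$ as in \eqref{eq:Reiter}.
The functions $(x,n)\mapsto 2^{-n}m^k_x(U_n(x))$ are bounded in $L^2(X_0\times\N)$.
By weak compactness and Mazur's lemma, we can make them converge a.e.\ by replacing each $m^k$ with a finite convex combination of the $m^j$, $j\geq k$.
This preserves \eqref{eq:Reiter}.
After discarding a null set, $m^k_x$ therefore converges weak$^*$ to a probability measure $\nu_x$ on $K_x$.
The maps $x\mapsto\nu_x(U_n(x))$ are Borel, and $\nu$ is $F$-invariant by \eqref{eq:Reiter}.
If $\nu_x$ charges a vertex, then the vertices of greatest mass form a finite nonempty set.
So $\nu_x$ is concentrated on ends for a.e.\ $x$, by Observation~\ref{no_finite_sets}.

(b) For $k\geq1$, let $m^k_x$ be the average, over $\xi\in\EC(x)$, of the uniform distribution on the first $k$ vertices of $[x,\xi)$.
Rays to the same end merge, so $\|m^k_x-m^k_y\|_1\leq 2d_T(x,y)/k$ for $(x,y)\in F$, where $d_T$ is the graph distance.
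\end{proof}

\section{Superlevel sets along a treeing}

This section proves the following statement, from which everything else will follow.

\begin{theorem}\label{key}
Let $F$ be a nowhere smooth subrelation of $E$ on $X_0$, and let $\nu$ be an $F$-invariant end measure on $X_0$.
Then $|\NC_F(x)|\leq2$ and $\nu_x(\NC_F(x))=1$ for a.e.\ $x\in X_0$.
\end{theorem}

Fix such $F$ and $\nu$ for the rest of the section.
For $x\in X_0$ and $t\in(0,1)$, define the \dfn{superlevel set}
\[
C(x,t)=\{y\in[x]_F:\rho^x(y)>t\},
\]
and let $\Lambda(x,t)$ be the set of ends at which it accumulates.
Directly from the definitions,
\begin{equation}\label{eq:increase}
\Lambda(x,t)\text{ increases to }\NC_F(x)\text{ as }t\text{ decreases to }0.
\end{equation}
It is therefore enough to work with one superlevel set at a time.

\begin{example}
Give $2^\N$ the fair coin measure, discard the eventually periodic points, let $T$ join each point to its shift, and take $F=E$.
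The components are $3$-regular trees, and each application of the shift doubles the weight.
A superlevel set is a horoball around the forward end.
It accumulates only at that end, although the tree has continuum many.
\end{example}

\subsection{Mass transport on superlevel sets}

\begin{lemma}\label{infinite}
For a.e.\ $x\in X_0$, the set $C(x,t)$ is infinite for every $t\in(0,1)$.
\end{lemma}

\begin{proof}
The set $S(x)$ of points at which $\rho^x$ attains its supremum over $[x]_F$ depends only on $[x]_F$.
Each $C(x,t)$ contains $x$, so if one of them is finite then $S(x)$ is finite and nonempty.
Apply Observation~\ref{no_finite_sets}.
\end{proof}

Consider the standard Borel space and finite measure
\[
Y=\{(x,\xi,t):x\in X_0,\ \xi\in\partial_T[x]_E,\ 0<t<1\},
\qquad
d\lambda=dt\,d\nu_x(\xi)\,d\mu(x).
\]
Let $\tilde F$ relate $(x,\xi,t)$ to $(y,\xi,t/\rho^x(y))$ for each $y\in C(x,t)$.
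By the cocycle identity, $\tilde F$ is an equivalence relation, and the set $C=C(x,t)$ is constant on each $\tilde F$-class.
Projection to the first coordinate maps the class bijectively onto $C$.
\emph{We thus regard each $\tilde F$-class as a set $C$ of vertices in a tree with a distinguished end $\xi$.}

\begin{lemma}[Mass transport]\label{transport}
Let $f$ be a Borel partial map on $Y$ whose graph lies in $\tilde F$.
Then
\[
\int_Y|f^{-1}(p)|\,d\lambda(p)=\lambda(\dom f).
\]
Moreover, $f$ is finite-to-one outside an $\tilde F$-invariant null set.
\end{lemma}

\begin{proof}
The relation $\tilde F$ is the union of the graphs of the partial injections
\[
\tilde\gamma(x,\xi,t)=\bigl(\gamma x,\ \xi,\ t/\rho^x(\gamma x)\bigr),\qquad\gamma\in\Gamma,
\]
where $\tilde\gamma$ is defined when $\gamma x\in C(x,t)$.
Each $\tilde\gamma$ preserves $\lambda$: it scales $\mu$ by $\rho^x(\gamma x)$ according to \eqref{eq:RN}, it scales $dt$ by the reciprocal, and $\nu_{\gamma x}=\nu_x$.
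Partition $\dom f$ into countably many Borel sets $D_n$, on each of which $f$ agrees with some $\tilde\gamma$.
The integral equals $\sum_n\lambda(f(D_n))=\sum_n\lambda(D_n)$, as claimed.
Since it is finite, the points with infinitely many preimages form a null set, and so does the union of the images of this set under the maps $\tilde\gamma$.
\end{proof}

\subsection{The ends of a superlevel set}

\begin{lemma}[The distinguished end]\label{accumulates}
For $\lambda$-a.e.\ $(x,\xi,t)$, we have $\xi\in\Lambda(x,t)$.
\end{lemma}

\begin{proof}
Suppose that an $\tilde F$-class $C$ misses a half-space containing its distinguished end $\xi$.
The rays $[y,\xi)$, $y\in C$, all enter this half-space by the same edge, so their intersection is a ray.
Let $v$ be its first vertex, and send every point of $C$ to $r_C(v)$.
This defines a Borel map on the union of all such classes, constant on each of them.
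By Lemma~\ref{transport} almost all of these classes are finite, so their union is null by Lemma~\ref{infinite}.
\end{proof}

\begin{defn}
Let $C$ be a set of vertices in a tree with a distinguished end $\xi$.
The \dfn{branches behind} a vertex $v$ are the components of the tree with $v$ removed, other than the one containing $\xi$.
We call $v$ a \dfn{fork} of $(C,\xi)$ if at least two branches behind $v$ have infinite intersection with $C$.
A fork need not belong to $C$.
\end{defn}

\begin{lemma}[No forks]\label{no_forks}
For $\lambda$-a.e.\ $(x,\xi,t)$, the pair $(C(x,t),\xi)$ has no fork.
\end{lemma}

\begin{proof}
Since $[x]_E=\Gamma x$, it suffices to fix $\gamma\in\Gamma$ and show that the set
\[
A=\{(x,\xi,t)\in Y:\gamma x\text{ is a fork of }(C(x,t),\xi)\}
\]
is null.
Given an $\tilde F$-class $C$ with distinguished end $\xi$, call a vertex \emph{marked} if it is a fork and lies in $\gamma C$.
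Thus $\gamma^{-1}$ is a bijection from the marked vertices to the points of $A$ in this class.
For any vertex $u$ of the tree, let $s(u)$ be the first marked vertex on $(u,\xi)$, if there is one.
Working class by class, define two Borel partial maps on $Y$, with graphs in $\tilde F$, by
\[
f(y)=\gamma^{-1}s(y)\quad(y\in C),
\qquad\qquad
g(\gamma^{-1}u)=\gamma^{-1}s(u)\quad(u\text{ marked}).
\]
Note that $\dom g\subseteq A$.

By Lemma~\ref{transport}, $f$ is finite-to-one on almost every class.
For such a class $C$, let $v$ be a marked vertex and let $B$ be a branch behind $v$ with $B\cap C$ infinite.
Then $B$ contains a marked vertex, since otherwise $f$ would send all of $B\cap C$ to $\gamma^{-1}v$.
A marked vertex $u\in B$ at least distance from $v$ satisfies $s(u)=v$.
As $v$ is a fork, there are at least two such branches, so $\gamma^{-1}v$ has at least two $g$-preimages.

Hence a.e.\ point of $A$ has at least two $g$-preimages, and Lemma~\ref{transport} gives
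\[
2\lambda(A)\leq\lambda(\dom g)\leq\lambda(A).
\]
Since $\lambda$ is finite, $A$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
If a set $C$ accumulates at two distinct ends other than $\xi$, then the vertex at which the lines from these ends to $\xi$ merge is a fork of $(C,\xi)$.
So Lemmas~\ref{accumulates} and~\ref{no_forks} give $\xi\in\Lambda(x,t)$ and $|\Lambda(x,t)|\leq2$ for $\lambda$-a.e.\ $(x,\xi,t)$.
By Fubini's theorem, for a.e.\ $x\in X_0$ we have
\[
\nu_x(\Lambda(x,t))=1\quad\text{and}\quad|\Lambda(x,t)|\leq2\qquad\text{for a.e.\ }t\in(0,1).
\]
Let $t$ decrease to $0$ through such values and apply \eqref{eq:increase}.
\end{proof}

\section{The structure of amenable subrelations}

We now read off the results of \cite{TTD26} stated in the introduction, in the general form that allows $F$ to have a smooth part.

\subsection{Selected ends are the nonvanishing ends}

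\begin{theorem}[Selection by topography]\label{topography}
Let $F$ be an amenable subrelation of $E$ on $X_0$.
After discarding a null set, $\NC_F$ is an $F$-invariant end selection on $\Xns_F$ with $1\leq|\NC_F(x)|\leq2$.
Every $F$-invariant end selection $\EC$ on $\Xns_F$ satisfies $\EC(x)\subseteq\NC_F(x)$ for a.e.\ $x\in\Xns_F$.
\end{theorem}

\begin{proof}
Restrict $F$ to $\Xns_F$.
For the first assertion, apply Theorem~\ref{key} to an end measure provided by Lemma~\ref{standard}(a).
For the second, apply it to the uniform measures on the sets $\EC(x)$.
\end{proof}

In other words, $\NC_F$ is Adams's maximum end selection, denoted $\EC_F$ in \cite{TTD26}.

\begin{cor}[Permanence]\label{permanence}
If $F_0\subseteq F_1$ are amenable subrelations of $E$ on $X_0$, then $\NC_{F_0}(x)=\NC_{F_1}(x)$ for a.e.\ $x\in\Xns_{F_0}$.
\end{cor}

\begin{proof}
We have $\NC_{F_0}(x)\subseteq\NC_{F_1}(x)$ by definition.
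Theorem~\ref{topography} for $F_1$ shows that $\NC_{F_1}$ is an end selection on a conull subset of $\Xns_{F_0}$.
It is $F_0$-invariant, so the same theorem for $F_0$ gives the reverse inclusion.
\end{proof}

\subsection{Relative uniqueness and anti-treeability}

\begin{theorem}[Relative uniqueness]\label{uniqueness}
Let $F$ be an amenable subrelation of $E$, put $Z=\Xns_F$, and let
\[
\hat F=\{(x,y)\in E|_Z:\NC_F(x)=\NC_F(y)\}.
\]
Then $\hat F$ is amenable and contains $F|_Z$, and every amenable subrelation $F'$ of $E$ on $Z$ that contains $F|_Z$ is contained in $\hat F$ after discarding a null set.
Consequently, up to null sets, $\hat F$ is the only maximal amenable subrelation of $E|_Z$ containing $F|_Z$, and it does not depend on the treeing $T$.
\end{theorem}

\begin{proof}
Since $\NC_F$ is $F$-invariant, $F|_Z\subseteq\hat F$.
By Theorem~\ref{topography}, $\NC_F$ is an end selection on a conull subset of $Z$.
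It is $\hat F$-invariant by construction, so $\hat F$ is amenable by Lemma~\ref{standard}(b).
For $F'$ as in the statement, Corollary~\ref{permanence} gives $\NC_F=\NC_{F'}$ a.e.\ on $Z$.
So $\NC_F$ is $F'$-invariant after discarding a null set, which says that $F'\subseteq\hat F$.
\end{proof}

Theorem~\ref{intro:uniqueness} is the case where $Z$ is conull.
We also recover the anti-treeability criterion that \cite{TTD26} applies to locally compact groups.

\begin{cor}
Let $Q$ and $R$ be amenable subrelations of $E$, and put $Z=\Xns_{Q\cap R}$.
Then $Q|_Z$ and $R|_Z$ generate an amenable equivalence relation.
\end{cor}

\begin{proof}
Apply Theorem~\ref{uniqueness} to $F=Q\cap R$.
Up to a null set, both $Q|_Z$ and $R|_Z$ lie in the amenable relation $\hat F$.
\end{proof}

\begin{remark}
The maximum end selection depends only on the measure class of $\mu$.
If this class contains an $F$-invariant probability measure, we may therefore compute $\NC_F$ with $\rho=1$ on $F$.
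The selected ends are then all the ends at which $[x]_F$ accumulates, that is, the ends of its convex hull, as in \cite[Corollary~4.5]{TTD26}.
The finer description of the cocycle along geodesics in \cite[Theorems~4.3 and~4.4]{TTD26} is not needed above and is not reproved here.
\end{remark}

\end{document}
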